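# Zero-cycles on rationally connected varieties over k((t)): a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $0$, $K=k((t))$, and RC means rationally connected. We give a short proof of the following theorem.

**Theorem A (Tian [Ti]).** *Let $X$ be a smooth projective RC variety of dimension $d$ over $K$. Assume one of the following.*

1. *$d\le 3$.*
2. *For every smooth projective RC $k$-variety $Y$ of dimension $e\le d$, the cycle maps $CH_1(Y)/n\to H^{2e-2}_{\text{ét}}(Y,\mathbb Z/n(e-1))$ are surjective.*
3. *The Tate conjecture holds for surfaces over finite fields.*

*Then $\deg: CH_0(X)\to\mathbb Z$ is an isomorphism.*

**Previous work.** The case of surfaces is due to Colliot-Thélène [CT], and the case of good reduction to Kollár [K2]. Work of Saito–Sato [SS], developed by Esnault–Wittenberg [EW], reduces the problem to a statement about curves on the special fibre of a regular model.

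Tian proves that statement with the minimal model program (MMP). Extending de Fernex–Kollár–Xu [dFKX], he follows the Kato homology of all strata of the special fibre through the MMP, in an induction linking four statements. His is the only proof of Theorem A that I know; I have not been able to search the recent literature.

**What is new.** The proof below rests on one observation (Lemma 2):

> When one runs the MMP on a degeneration, each fibre of an extremal contraction that meets the special fibre lies in a *single component* of it. It is therefore a fibre of a Fano contraction of a variety of smaller dimension.

Thus intersections of components never have to be considered. One induction, using the low-degree terms of the Leray spectral sequence, suffices. We do not use Kato homology, Bloch–Ogus theory, dual complexes, spectral sequences of strata, weak factorization, or any analysis of contracted lc centres.

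The idea of applying the MMP and Kollár components to this problem is Tian's, building on [HX], [dFKX] and [Xu]. Like him, we use the theorem of Saito–Sato, and we use Voisin's theorems to deduce hypothesis (2) from (1) or (3).

### The geometric statement

In §§1–4, varieties over $k$ are integral and projective, and fibres are taken over closed points. Fix a prime $\ell$ and write $H^q(-)=H^q_{\text{ét}}(-,\mu_\ell)$.

A *test curve* in a projective $k$-scheme $F$ is a morphism $C\to F$ from a smooth connected projective curve. Put
$$T^1(F)=H^1(F),\qquad T^2(F)=\{\alpha\in H^2(F):\ \alpha|_C=0\text{ for every test curve }C\}.$$
Both groups are contravariant in $F$ and depend only on $F_{\rm red}$. We will see in §5 that each hypothesis of Theorem A implies:

**$(H_d)$** $\quad T^2(Y)=0$ for every smooth RC $k$-variety $Y$ of dimension at most $d$.

A normal variety $Y$ is *of klt type* if $(Y,\Theta)$ is klt for some effective $\mathbb Q$-divisor $\Theta$. A *contraction* is a morphism $f:Y\to Z$ of normal varieties with $f_*\mathcal O_Y=\mathcal O_Z$. We call it an *RC contraction* if $Y$ and $Z$ are of klt type and the general fibre is RC. This includes all birational morphisms between varieties of klt type.

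**Theorem B.** *Let $F$ be a fibre of an RC contraction $Y\to Z$. Then $T^1(F)=0$. If $(H_d)$ holds, $\dim Y\le d+1$ and $\dim F\le d$, then $T^2(F)=0$.*

The assertion about $T^1$ is essentially known from work of Kollár and Takayama (see [Ta]). Our induction proves it at no extra cost.

## 2. Standard tools

We use the terminology of [KM]. Smooth projective RC varieties are simply connected. Rational connectedness is invariant under birational maps and under smooth projective deformations [K1, IV.3], [De, Ch. 4]. We also use four standard facts, all unconditional.

**(F1) Adjunction** ([KM, 5.51], [K3, §4.1]). If $(Y,\Delta)$ is plt and $E=\lfloor\Delta\rfloor$ is prime, then $E$ is normal and $(K_Y+\Delta)|_E\sim_{\mathbb Q}K_E+\Delta_E$ with $(E,\Delta_E)$ klt.

If $(Y,\Delta)$ is $\mathbb Q$-factorial dlt and $E$ is a component of $\lfloor\Delta\rfloor$, this applies to the plt pair $(Y,E+(1-\eta)(\Delta-E))$ for rational $0<\eta<1$.

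**(F2) Fano contractions.** Let $(Y,\Theta)$ be klt and let $g:Y\to V$ be a contraction with $-(K_Y+\Theta)$ $g$-ample. Then $V$ is of klt type [Am, Thm. 0.2] and the general fibre is RC [Zh], [HM]. So $g$ is an RC contraction. Moreover, $g$ has a section over every curve, so every test curve in $V$ lifts to $Y$ ([HM, Cor. 1.7], an extension of [GHS]).

**(F3) Kollár components** ([Xu, Lemma 1]). Let $z$ be a point of a positive-dimensional variety $Z$ of klt type. There is a birational contraction $Z'\to Z$ whose reduced fibre over $z$ is a $\mathbb Q$-Cartier prime divisor $S$, such that $(Z',S+\Gamma)$ is plt for some $\Gamma\ge0$ with $\lfloor\Gamma\rfloor=0$. The variety $S$ is klt log Fano, hence RC. If $Z$ is a curve, take $Z'=Z$, $S=z$ and $\Gamma=0$.

An *extremal contraction* of a pair $(Y,\Theta)$ is a contraction $g$ such that $-(K_Y+\Theta)$ is $g$-ample and all contracted curves are numerically proportional.

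**(F4) The MMP** ([BCHM, Cor. 1.3.3 and 1.4.2]). Let $(Y_0,\Theta)$ be $\mathbb Q$-factorial klt and let $h:Y_0\to Z'$ be a contraction. Suppose that either

- (a) $K_{Y_0}+\Theta$ is not pseudo-effective over $Z'$, or
- (b) $h$ is birational.

Then there is a finite sequence of birational morphisms over $Z'$
$$Y_0\xrightarrow{g_0}V_0\leftarrow Y_1\xrightarrow{g_1}V_1\leftarrow\cdots\leftarrow Y_m .$$
The pairs $(Y_i,\Theta_i)$ are $\mathbb Q$-factorial klt, where a subscript $i$ on a divisor denotes its pushforward to $Y_i$. Each $g_i$ is an extremal contraction of $(Y_i,\Theta_i)$, and $Y_{i+1}\to V_i$ is an isomorphism or the flip of $g_i$.

In case (a), there is a further extremal contraction $g_m:Y_m\to V_m$ over $Z'$ with $\dim V_m<\dim Y_m$. In case (b), $K_{Y_m}+\Theta_m$ is nef over $Z'$.

Steps of the MMP for a dlt pair preserve the dlt property [KM, 3.44].

## 3. Two lemmas

**Lemma 1.** *Let $g:F\to F'$ be a surjective morphism of projective $k$-schemes with connected fibres, and let $q\in\{1,2\}$. If $q=2$, assume that $H^1(G)=0$ for every fibre $G$ of $g$.*

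*(i) The map $g^*:T^q(F')\to T^q(F)$ is injective.*

*(ii) It is bijective if, in addition, $T^q(G)=0$ for every fibre $G$ and every test curve in $F'$ lifts to $F$.*

*Proof.* By proper base change, $g_*\mu_\ell=\mu_\ell$, and $R^1g_*\mu_\ell=0$ if $q=2$. (On a scheme of finite type over $k$, it suffices to consider stalks at closed points.) The Leray spectral sequence therefore gives an exact sequence
$$0\to H^q(F')\to H^q(F)\to\prod_{y\in F'(k)}H^q(g^{-1}(y)).$$
This proves (i).

For (ii), a class $\alpha\in T^q(F)$ restricts on each fibre $G$ to an element of $T^q(G)=0$. So $\alpha=g^*\beta$ for some $\beta\in H^q(F')$. If $q=2$, then $\beta$ vanishes on every test curve, because that curve lifts to $F$. ∎

**Lemma 2.** *Let $g:Y\to V$ be an extremal contraction of a $\mathbb Q$-factorial dlt pair $(Y,\Delta)$. Let $P$ be an effective $\mathbb Q$-divisor with support $\lfloor\Delta\rfloor$ that has degree $0$ on the contracted curves. Then every fibre $G$ of $g$ meeting $\lfloor\Delta\rfloor$ is, up to nilpotents, a fibre of an RC contraction $E\to E'$ with $\dim E=\dim Y-1$.*

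*Proof.* We first find a component $E$ of $P$ containing $G$. This is clear if $G$ is a point. Otherwise, choose a curve $C\subset G$.

We have $P\cdot C=0$, and the components of $P$ disjoint from $G$ have degree $0$ on $C$. So some component $E$ that meets $G$ satisfies $E\cdot C\le0$. By proportionality, $E\cdot C'\le 0$ for every irreducible curve $C'\subset G$. Hence every such curve that meets $E$ lies in $E$. Since $G$ is connected and projective, any two of its points are joined by a chain of curves. Therefore $G\subset E$.

Let $E\to E'\to V$ be the Stein factorization of $g|_E$. Since $G$ is connected, it is a fibre of $E\to E'$. For small $\eta>0$, the divisor $-(K_Y+E+(1-\eta)(\Delta-E))$ is still $g$-ample. By (F1), there is thus a klt pair $(E,\Delta_E)$ with $-(K_E+\Delta_E)$ ample over $E'$. By (F2), $E\to E'$ is an RC contraction. ∎

In [dFKX] and [Ti], the relation $P\cdot C=0$ is used to find a component that is *positive* on $C$, which then serves to pair off strata. Choosing a *non-positive* component is what allows us to ignore the strata.

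## 4. Proof of Theorem B

Let $F$ be the fibre over $z\in Z$. We prove $T^q(F)=0$ first for $q=1$, in all dimensions, and then for $q=2$. In both cases we use induction on $n=\dim Y$. When $q=2$ we have $n-1\le d$. So in both cases the induction hypothesis covers every RC contraction whose source has dimension less than $n$.

For a variety $W$ over $Z$, let $W_z$ be its reduced fibre over $z$, and put $T(W)=T^q(W_z)$. Lemma 1(i) gives:

$(*)$ *A birational $Z$-morphism $W'\to W$ between varieties of klt type induces an injection $T(W)\hookrightarrow T(W')$.*

Indeed, its fibres are connected by Zariski's main theorem. When $q=2$, they have $H^1=0$ by the case $q=1$.

Suppose that $Z$ is a point. By $(*)$, we may replace $Y$ by a resolution. Then $T(Y)=0$, by simple connectedness if $q=1$ and by $(H_d)$ if $q=2$. This also starts the induction. From now on, $\dim Z>0$.

**Step 1: choice of a pair.** Take $(Z',S+\Gamma)$ as in (F3). Choose a resolution $Y_0\to Y$ that admits a $Z$-morphism $h:Y_0\to Z'$ and such that $P=h^*S$ has simple normal crossing support. If $h$ is birational, we also require it to be a log resolution of $(Z',S+\Gamma)$.

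We define a boundary $\Delta$ with simple normal crossing support and $\lfloor\Delta\rfloor=\operatorname{Supp}P$.

*Case (a): $\dim Y>\dim Z$.* Put $\Delta=P_{\rm red}$. A general fibre of $h$ is smooth, RC, of positive dimension and disjoint from $\Delta$. Hence $K_{Y_0}+\Delta$ is not pseudo-effective over $Z'$.

*Case (b): $h$ is birational.* Let $D_j$ be the $h$-exceptional prime divisors. Their discrepancies $a_j$ with respect to the plt pair $(Z',S+\Gamma)$ satisfy $a_j>-1$. Put $b_j=1$ if $D_j\subset\operatorname{Supp}P$. Otherwise choose a rational $b_j\in[0,1)$ with $a_j+b_j>0$. Set
$$\Delta=h_*^{-1}(S+\Gamma)+\sum b_jD_j .$$
Then
$$K_{Y_0}+\Delta\sim_{\mathbb Q}h^*(K_{Z'}+S+\Gamma)+N,\qquad N=\sum(a_j+b_j)D_j,$$
and every $D_j$ has positive coefficient in $N$.

**Step 2: running the MMP.** For small rational $\varepsilon>0$, put $\Theta=\Delta-\varepsilon P$. The pair $(Y_0,\Theta)$ is klt, and we apply (F4) to it.

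On each $Y_i$, the divisor $P_i$ is the pullback of $S$, so it is numerically trivial over $Z'$. The sequence is therefore also an MMP for $(Y_0,\Delta)$. In particular, $(Y_i,\Delta_i)$ is dlt, each $g_i$ is an extremal contraction of this pair, and
$$(Y_i)_z=\operatorname{Supp}P_i=\lfloor\Delta_i\rfloor .$$

By Lemma 2 and induction, every fibre of $(Y_i)_z\to(V_i)_z$ has $T^1=T^q=0$. By (F2) applied to $(Y_i,\Theta_i)$, test curves lift along $g_i$, and $V_i$ is of klt type. Lemma 1(ii) now gives $T(V_i)\cong T(Y_i)$. This also holds for $i=m$ in case (a). Together with $(*)$, we obtain
$$T(Y)\hookrightarrow T(Y_0)\cong T(V_0)\hookrightarrow T(Y_1)\cong T(V_1)\hookrightarrow\cdots\hookrightarrow T(Y_m).$$

**Step 3: $T(Y_m)=0$.** In case (a), $V_m\to Z$ is an RC contraction, since its general fibre is dominated by that of $Y_m\to Z$. As $\dim V_m<n$, induction gives $T(Y_m)\cong T(V_m)=0$.

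In case (b), $N_m$ is effective, and it is exceptional and nef over $Z'$. By the negativity lemma [KM, 3.39], $N_m=0$. So all the $D_j$ have been contracted, and $(Y_m)_z=\lfloor\Delta_m\rfloor$ is the strict transform of $S$. This variety is RC, has dimension $n-1$, and is of klt type by (F1). Induction, applied to its map to a point, gives $T(Y_m)=0$. ∎

## 5. Proof of Theorem A

We may assume $d\ge1$.

**Step 1: each hypothesis implies $(H_d)$ for every $\ell$.** Let $Y$ be a smooth projective RC $k$-variety of dimension $e$. By Poincaré duality, $T^2(Y)$ is the annihilator of the curve classes in $H^{2e-2}_{\text{ét}}(Y,\mathbb Z/\ell(e-1))$. So (2) implies $(H_d)$. Since $Y$ is a retract of $Y\times\mathbb P^r$, it is enough to check $(H_d)$ in dimension exactly $d$.

Over $\mathbb C$, Voisin proved that $H_2(Y,\mathbb Z)$ is generated by curve classes if $e=3$ [V1], and for every $e$ under hypothesis (3) [V2]. Since $H_1(Y,\mathbb Z)=0$, we have $H^2(Y,\mathbb Z/\ell)=\operatorname{Hom}(H_2(Y,\mathbb Z),\mathbb Z/\ell)$. Hence $T^2(Y)=0$ in these cases.

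For general $k$, descend $Y$ to a countable algebraically closed subfield and embed that field in $\mathbb C$. Étale cohomology is invariant under extension of algebraically closed fields. So is the image of the cycle map, by spreading out and specializing cycles. Thus (1) and (3) also imply $(H_d)$.

**Step 2: the special fibre.** By resolution of singularities, $X$ has a regular flat projective model $\mathcal X$ over $k[[t]]$ whose special fibre $X_0$ has simple normal crossing support. We realize $X_0$ as a fibre of an RC contraction by the usual approximation argument.

The model descends to a flat projective scheme $\mathcal X_A$ over a finitely generated $k[t]$-subalgebra $A\subset k[[t]]$. After enlarging $A$, it is smooth with geometrically connected fibres over $A[1/t]$. These fibres are RC, because the generic one is.

By Greenberg's approximation theorem [Gr], there is a $k[t]$-homomorphism from $A$ to the henselization of $k[t]_{(t)}$ that agrees with the inclusion $A\subset k[[t]]$ modulo $t^2$. It is defined on a connected étale neighbourhood $(B^\circ,b)$ of $0\in\mathbb A^1$. We may assume that $b$ is the only zero of $t$ on $B^\circ$.

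Pulling back $\mathcal X_A$ gives a flat projective family $Y^\circ\to B^\circ$. It is smooth with RC fibres away from $b$, and it agrees with $\mathcal X$ modulo $t^2$. At closed points of $X_0$, the schemes $Y^\circ$ and $\mathcal X$ therefore have the same dimension and the same Zariski tangent space. Hence $Y^\circ$ is smooth over $k$.

A smooth projective compactification is now an RC contraction $Y\to B$ onto a curve, with $\dim Y=d+1$ and with fibre $X_0$ over $b$. Theorem B gives
$$T^2(X_0)=0\quad\text{for every prime }\ell .$$

By [GHS], $Y\to B$ has a section. Since $Y$ is smooth, this section meets the scheme $X_0$ at a smooth point. Hensel's lemma then gives $X(K)\neq\emptyset$. So the degree map is surjective.

**Step 3: $A_0(X)=\ker(\deg)$ is divisible.** Let $E_1,\dots,E_r$ be the components of $X_0$, and fix a prime $\ell$.

The theorem of Saito–Sato [SS] applies to any regular flat projective $k[[t]]$-scheme of relative dimension $d$ whose reduced special fibre has simple normal crossings. It says that the cycle map
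$$CH_1(\mathcal X)/\ell\to H^{2d}_{\text{ét}}(\mathcal X,\mathbb Z/\ell(d))$$
is bijective. (Bloch gives a short proof in the appendix to [EW].) By proper base change, the target is $\bigoplus_i H^{2d}_{\text{ét}}(E_i,\mathbb Z/\ell(d))$, so the isomorphism reads
$$\iota:CH_1(\mathcal X)/\ell\xrightarrow{\ \sim\ }\mathbb F_\ell^{\,r},\qquad\gamma\mapsto(E_i\cdot\gamma)_i .$$

Let $\zeta$ be a zero-cycle of degree $0$ on $X$, with closure $\bar\zeta$ in $\mathcal X$. We claim that $\iota(\bar\zeta)$ lies in the span of the vectors $\iota(C)$ for curves $C\subset X_0$. By linear duality, it suffices to prove:

> If $D=\sum c_iE_i$, with $c_i\in\mathbb Z$, has degree divisible by $\ell$ on every curve in $X_0$, then $\ell$ divides $D\cdot\bar\zeta$.

The class of such a $D$ in $H^2(\mathcal X)\cong H^2(X_0)$ lies in $T^2(X_0)=0$. By the Kummer sequence, $D\sim\ell D'$ for some divisor $D'$ on $\mathcal X$. Then $D'|_X$ is a torsion class.

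The group $\operatorname{Pic}X\subset\operatorname{Pic}X_{\bar K}$ is torsion-free, because $X_{\bar K}$ is simply connected. So we may take $D'$ supported on $X_0$. Now $D-\ell D'$ is the divisor of a function invertible on $X$, that is, of an element of $K^*$. Thus $D=\ell D'+aX_0$ for some integer $a$, and
$$D\cdot\bar\zeta\equiv a\deg\zeta=0\pmod\ell .$$
This proves the claim.

Since $\iota$ is injective, there is a one-cycle $c$ on $X_0$ with $\bar\zeta-c\in\ell\,CH_1(\mathcal X)$. Restricting to $X$ gives $\zeta=\ell\zeta'$ in $CH_0(X)$, and necessarily $\deg\zeta'=0$. As $\ell$ was arbitrary, $A_0(X)$ is divisible.

**Step 4: conclusion.** Since $X$ is RC, the Bloch–Srinivas decomposition of the diagonal [BS] shows that $A_0(X)$ is killed by a positive integer. A divisible group of finite exponent is zero. Hence $\deg:CH_0(X)\to\mathbb Z$ is an isomorphism. ∎
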